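\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newcommand{\E}{\mathbb{E}}

\title{The limit in the $(k+2,k)$-Problem of Brown, Erd\H{o}s and S\'os\\ is attained by optimally sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $f^{(r)}(n;s,k)$ for the largest size of an $n$-vertex $r$-uniform hypergraph in which any $k$ edges span more than $s$ vertices. Delcourt and Postle proved that $n^{-2}f^{(3)}(n;k+2,k)$ converges, and that the limit is unchanged if $\ell$ edges on $\ell+1$ vertices are also forbidden for all $\ell<k$. We show that they may be forbidden for all $\ell\le(1-\varepsilon)\log n/\log\log n$, a range which is optimal up to a constant factor. More precisely, the limit is approached by hypergraphs in which any $\ell\le n^{o(1)}$ edges span at least $\ell+2-(1+o(1))\ell\log\ell/\log n$ vertices, and the coefficient of the last term is best possible. Such hypergraphs exist inside the random hypergraph of edge probability $O(1/n)$. The results hold for every uniformity and every integer exponent $t\ge2$.
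\end{abstract}

\section{Introduction}

A set of $k$ edges on at most $s$ vertices is called an \emph{$(s,k)$-configuration}, and a hypergraph without one is \emph{$(s,k)$-free}. Let $f^{(r)}(n;s,k)$ be the largest size of an $(s,k)$-free $r$-uniform hypergraph (\emph{$r$-graph}) on $n$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES} conjectured in 1973 that $n^{-2}f^{(3)}(n;k+2,k)$ converges for each $k\ge2$.

Delcourt and Postle settled the conjecture by comparing $f$ with a more restrictive function. Let $g_L^{(r)}(n;(r-t)k+t,k)$ be the largest size of an $n$-vertex $r$-graph which is $((r-t)k+t,k)$-free and also $((r-t)\ell+t-1,\ell)$-free for every $\ell\in[2,L]$.

\begin{thm}[Delcourt and Postle~\cite{DP}]\label{thm:DP}
For every $k\ge 2$, the sequences $n^{-2}f^{(3)}(n;k+2,k)$ and $n^{-2}g^{(3)}_{k-1}(n;k+2,k)$ converge to the same limit.
\end{thm}

We determine how far $L$ can be raised in this statement. All logarithms are natural.

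\begin{thm}\label{thm:triples}
Fix $k\ge2$ and $\varepsilon>0$, and let $L=L(n)$. If $L\le(1-\varepsilon)\log n/\log\log n$, then
$$\lim_{n\to\infty}n^{-2}g_L^{(3)}(n;k+2,k)=\lim_{n\to\infty}n^{-2}f^{(3)}(n;k+2,k).$$
If instead $L\log\log n/\log n\to\infty$, then the limit on the left is $0$.
\end{thm}

The value of the limit on the right is now known for every $k$. It was found for $k=2$ in~\cite{BES}, for $k=3$ by Glock~\cite{G}, for $k=4$ by Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP}, and for $k\in\{5,6,7\}$ by Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS}. In 2026, Chao, Huang and Liu~\cite{CHL} showed that it is $1/5$ for all odd $k$. The even values $k\ge8$ were settled by Camelo, Wang and Zhao~\cite{CWZ}; see also~\cite{LW,PS} for $k=8$.

For bounded $L$ and many values of $k$, the first assertion of Theorem~\ref{thm:triples} can be read off from the constructions in~\cite{CWZ,CHL}. However, those constructions, like the proof of Theorem~\ref{thm:DP}, end by packing copies of a fixed hypergraph $F$. This creates $(\ell+1,\ell)$-configurations of bounded size as soon as $e(F)\ge v(F)-1$. We replace the packing by a random `unfolding' of $F$, and the argument does not use the value of the limit.

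\subsection{Higher Uniformities}

Fix $r>t\ge2$. We abbreviate $((r-t)\ell+t,\ell)$-configuration to \emph{$\ell$-configuration}, and say that an $r$-graph is \emph{$k$-free} if it has no $k$-configuration. The limit
$$\pi(r,t,k)=\lim_{n\to\infty}n^{-t}f^{(r)}(n;(r-t)k+t,k)$$
was shown to exist for $t=2$ in~\cite{DP,S}, in further cases by Letzter and Sgueglia~\cite{LS}, and in all remaining cases in~\cite{CHL}. An $\ell$-configuration with $\ell\ge2$ is \emph{prime} if it has no partition into an $a$-configuration and an $(\ell-a)$-configuration with $0<a<\ell$. The Pasch configuration is an example. Let $G^{(r)}(n,p)$ be the binomial random $r$-graph. The full form of our main result is as follows.

\begin{thm}\label{thm:main}
For all integers $r>t\ge2$ and $k,K\ge2$ and every $\varepsilon>0$, there exist $C,\beta>0$ with the following property. If $p\ge Cn^{t-r}$, then with probability $1-o(1)$ the hypergraph $G^{(r)}(n,p)$ has a $k$-free subgraph $G$ with at least $(\pi(r,t,k)-\varepsilon)n^t$ edges such that
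\begin{enumerate}
\item for each $\ell\in[1,n^\beta]$, the number of vertices spanned by any $\ell$ edges of $G$ is at least
$$(r-t)\ell+t-(t-1+\varepsilon)\frac{\ell\log\ell}{\log n},$$
\item $G$ has no prime $\ell$-configuration with $\ell\le K$.
\end{enumerate}
\end{thm}

The order of $p$ is optimal, since $G^{(r)}(n,p)$ must have $\Omega(n^t)$ edges. Our second result shows that the coefficient $t-1$ is optimal as well, even for hypergraphs that are neither $k$-free nor close to extremal.

\begin{thm}\label{thm:upper}
For all integers $r>t\ge2$ and every $\varepsilon>0$, there exist $C,\beta>0$ with the following property. If $n$ is large and $\ell\in[1,n^\beta]$ is an integer, then every $n$-vertex $r$-graph with at least $\varepsilon n^t$ edges has $\ell$ edges spanning at most
$$(r-t)\ell+C-(t-1-\varepsilon)\frac{\ell\log\ell}{\log n}$$
vertices.
\end{thm}

For $\ell\sim c\log n/\log\log n$ we have $\ell\log\ell/\log n\to c$. As numbers of vertices are integers, the two theorems give the next corollary, whose case $(r,t)=(3,2)$ implies Theorem~\ref{thm:triples}.

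\begin{cor}
Fix $r>t\ge2$, $k\ge2$ and $\varepsilon>0$. If $L\le\frac{1-\varepsilon}{t-1}\cdot\frac{\log n}{\log\log n}$, then
$$n^{-t}g_L^{(r)}(n;(r-t)k+t,k)\to\pi(r,t,k).$$
On the other hand, there is $C=C(r,t,\varepsilon)$ such that the left side is less than $\varepsilon$ whenever $n$ is large and $L\ge C\log n/\log\log n$.
\end{cor}

\subsection{Previous Work}

Besides Theorem~\ref{thm:DP}, we use two earlier results, and only when $r\ge4$. The first is Theorem 3.1 of~\cite{GJKKLP}. It is stated there for $f$, and the form for $g$ is recorded in~\cite[Section 1.2]{DP}.

\begin{thm}[\cite{DP,GJKKLP}]\label{thm:packing}
Let $r>t\ge2$ and $k\ge2$. Let $F$ be a nonempty $k$-free $r$-graph which is $((r-t)\ell+t-1,\ell)$-free for all $\ell\in[2,k-1]$. Suppose that $J\subseteq\binom{V(F)}t$ contains all $t$-subsets of the vertex set of each $\ell$-configuration of $F$ with $1\le \ell\le k/2$. Then
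$$\liminf_{n\to\infty}n^{-t}g^{(r)}_{k-1}(n;(r-t)k+t,k)\ge\frac{e(F)}{t!\,|J|}.$$
\end{thm}

\begin{thm}[Chao, Huang and Liu~\cite{CHL}]\label{thm:CHL}
Let $r>t\ge2$, $r\ge4$ and $k\ge2$. Then $t!\,\pi(r,t,k)$ equals $1/\binom rt$ if $k$ is even, and $2/(2\binom rt-1)$ if $k$ is odd.
\end{thm}

We need the following consequence of these results and of the random construction in~\cite{CHL}. For completeness it is verified at the end of Section~\ref{sec:proof}.

\begin{cor}\label{cor:known}
For all $r>t\ge2$ and $k\ge2$, we have $n^{-t}g^{(r)}_{k-1}(n;(r-t)k+t,k)\to\pi(r,t,k)$.
\end{cor}

For $k=2$, Theorem~\ref{thm:main} yields approximate Steiner systems of high girth. These are due to Bohman and Warnke~\cite{BW} and Glock, K\"uhn, Lo and Osthus~\cite{GKLO} for triples, and to~\cite{DP2,GJKKL} in general. Our process is a relative of theirs. We analyse it locally, as Spencer~\cite{Sp} and R\"odl and Thoma~\cite{RT} did for greedy packing. The bookkeeping of extensions is in the style of Shelah and Spencer~\cite{SS}, and facts such as Lemma~\ref{lem:tight} are standard (see~\cite{CWZ}).

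The scale $\log n/\log\log n$ occurs in work of Lefmann, Phelps and R\"odl~\cite{LPR}, who found an $(\ell+2,\ell)$-configuration with $2\le\ell=O(\log n/\log\log n)$ in every Steiner triple system. For Theorem~\ref{thm:upper} we look for cycles in the link of a small vertex set, an idea of Alon and Feige~\cite{AF}. See~\cite{GGS,JST,KW} for related results on small dense subgraphs.

\section{Proof}\label{sec:proof}

Fix $r>t\ge2$ and put $q=r-t$. We identify a hypergraph with its edge set. For a set $S$ of edges, $V(S)$ is their union, and $S$ \emph{covers} a vertex set $Q$ if $Q\subseteq V(S)$. For a vertex set $W$, let
$$\delta(S)=|V(S)|-q|S|\qquad\text{and}\qquad\delta(S/W)=|V(S)\setminus W|-q|S|.$$
Both functions are submodular in $S$. We call $S$ \emph{sparse} if $\delta(S')\ge t$ for all nonempty $S'\subseteq S$, and \emph{tight} if in addition $\delta(S)=t$. Single edges are tight. A tight set with at least two edges is prime exactly when it has no partition into two tight sets.

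The \emph{blow-up} $F(N)$ of an $r$-graph $F$ has vertex set $V(F)\times[N]$. Its edges are the $r$-sets which the projection $\phi$ to $V(F)$ maps onto edges of $F$. A set $T\subseteq F(N)$ is a \emph{lift} (of $\phi(T)$) if $\phi$ is injective on $V(T)$. Given $K$, a \emph{conflict} is a tight subset of $F(N)$ which is either
\begin{itemize}
\item prime with at most $K$ edges, or
\item the union of two distinct lifts of the same tight set $T\subseteq F$, where $|T|\le K$.
\end{itemize}
Most of the work goes into the following theorem.

\begin{thm}\label{thm:unfold}
Let $K\ge2$ and $\varepsilon\in(0,1)$. Let $F$ be a nonempty $r$-graph in which every set of at most $K$ edges is sparse. There exists $\tau>0$ such that the following holds for large $N$. If $R$ contains each edge of $F(N)$ independently with probability $\tau N^{-q}$, then the largest subset of $R$ containing no conflict has expected size at least $(1-\varepsilon)|F|N^t$.
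\end{thm}

We shall offer the edges of $R$ in many rounds and accept those that create no conflict. The main point is Lemma~\ref{lem:accept}: until nearly $N^t$ lifts of an edge $e$ have been accepted, a new lift of $e$ is acceptable with probability bounded below \emph{independently of $\tau$}. It then suffices to take $\tau$ large.

We begin with four deterministic lemmas, in which $F$ and $K$ are as in Theorem~\ref{thm:unfold}. Say that $X$ is \emph{free over $W$} if $\delta(X'/W)\ge0$ for all $X'\subseteq X$. In that case no edge of $X$ lies inside $W$. Whenever $V(S)\subseteq W$, every edge set $Y$ satisfies
\begin{equation}\label{eq:split}
\delta(Y)=\big(|V(Y)\cap W|-q|Y\cap S|\big)+\delta\big((Y\setminus S)/W\big).
\end{equation}

\begin{lem}\label{lem:free}
Let $S$ and $X$ be sparse, let $W\supseteq V(S)$, and let $X$ be free over $W$. Then $S\cup X$ is sparse. If a tight set $Y\subseteq S\cup X$ meets both $S$ and $X$, then $\delta((Y\cap X)/W)=0$, and $Y\cap S$ is tight and covers $V(Y\cap X)\cap W$.
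\end{lem}
\begin{proof}
If $Y\subseteq S\cup X$ meets $S$, then the first term in \eqref{eq:split} is at least $\delta(Y\cap S)\ge t$ and the second is nonnegative. This gives sparsity, and the case of equality gives the rest.
\end{proof}

\begin{lem}\label{lem:tight}
If tight sets $A$ and $B$ share at least $t$ vertices, then $\delta(A\cup B)\le t$. Suppose that equality holds, as it does when $A\cup B$ is sparse. Then $A\cup B$ is tight. Moreover, either $A\cap B$ is tight with vertex set $V(A)\cap V(B)$, or $A\cap B=\emptyset$ and $|V(A)\cap V(B)|=t$.
\end{lem}
\begin{proof}
Let $m=|V(A)\cap V(B)|-q|A\cap B|$. Then $m\ge t$ and $\delta(A\cup B)=2t-m$. If $m=t$, the stated alternative follows. In this case each nonempty $X\subseteq B\setminus A$ has $\delta(X/V(A))\ge\delta(X\cup(A\cap B))-m\ge0$, so $A\cup B$ is sparse by Lemma~\ref{lem:free}.
\end{proof}

\begin{lem}\label{lem:lift}
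A tight set $T\subseteq F(N)$ which has at most $K$ edges and contains no conflict is a lift.
\end{lem}
\begin{proof}
Use induction on $|T|$, the case $|T|=1$ being clear. As $T$ is not prime, it is a disjoint union of tight sets $A$ and $B$, whose vertex sets meet in a $t$-set $P$. By induction $A$ and $B$ are lifts. The set $\phi(A)\cup\phi(B)$ is sparse, so Lemma~\ref{lem:tight} applies to $\phi(A)$ and $\phi(B)$. If they share only the $t$ vertices of $\phi(P)$, then $T$ is a lift. Otherwise $\phi(A)\cap\phi(B)$ is tight and covers $\phi(P)$. Its lifts inside $A$ and $B$ are distinct and both cover $P$. By Lemma~\ref{lem:tight} their union is a conflict, a contradiction.
\end{proof}

The \emph{blocks} of a sparse set $S$ are its maximal tight subsets. A \emph{site} of $S$ is either a pair $(V(B),B)$, where $B$ is a block, or a pair $(P,\emptyset)$, where $P$ is a $t$-set covered by no block. By Lemma~\ref{lem:tight}, the blocks partition $S$, and the vertex sets of distinct sites share fewer than $t$ vertices. A \emph{chain from $W_0$} is a nonempty sequence of tight sets $T_1,T_2,\ldots$ in which each $T_j$ has at least $t$ vertices in $W_0\cup V(T_1\cup\dots\cup T_{j-1})$.

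\begin{lem}\label{lem:chain}
Let $(W_0,S_0)$ be a site of a sparse set $S$, and let $W\supseteq W_0\cup V(S)$. Let $Y$ be the union of $S_0$ and a chain from $W_0$. If $Y\setminus S$ is free over $W$, then $Y$ is tight, $Y\cap S=S_0$, $V(Y)\cap W=W_0$ and $\delta((Y\setminus S)/W)=0$.
\end{lem}
\begin{proof}
For any subset of $Y$ covering $W_0$, the first term in \eqref{eq:split} is at least $t$ and the second is nonnegative. Induction along the chain, using Lemma~\ref{lem:tight}, therefore shows that $Y$ is tight. So for $Y$ itself the two terms are $t$ and $0$. If $Y\cap S=\emptyset$, this gives $V(Y)\cap W=W_0$ and we are done. Otherwise $Y\cap S$ is tight with vertex set $V(Y)\cap W\supseteq W_0$. It thus lies in a block covering $W_0$, and that block can only be $S_0$.
\end{proof}

We turn to the random process. Fix $\tau>0$ and a positive integer $M$, and put $\gamma=\tau/M$. Independently for each edge of $F(N)$, give it label $i$ with probability $\gamma N^{-q}$ for each $i\in[M]$, and no label otherwise. Let $R_i$ be the set of edges labelled $i$, and $R=\bigcup_iR_i$. Set $G_0=\emptyset$ and
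$$G_i=G_{i-1}\cup\{x\in R_i:\ \text{no conflict in $G_{i-1}\cup R_i$ contains $x$}\}.$$
No $G_i$ contains a conflict. The law of $G_i$ is invariant under permutations of each fibre of $\phi$.

In what follows $N\to\infty$ with all other parameters fixed, and estimates are uniform over sets of bounded size. By choosing the vertices outside $W$ first, we see that
\begin{equation}\label{eq:count}
\big|\{X\subseteq F(N):|X|=\ell,\ \delta(X/W)\le d\}\big|=O(N^{q\ell+d}),
\end{equation}
where the constant depends only on $F,\ell,d$ and $|W|$. Taking $d=-1$ gives the following for bounded $S$, $W$ and $b$, also after conditioning on the labels of $S$:
\begin{equation}\label{eq:clean}
\text{with probability $1-o(1)$, every set of at most $b$ edges of $R\setminus S$ is free over $W$.}
\end{equation}

For the next three lemmas, fix $i\in[0,M]$ and write $G=G_i$. For $T\subseteq F$, let $\rho(T)N^t$ be the expected number of lifts of $T$ in $G$. For a $t$-set $P$, let $G(P)$ be the union of all tight subsets of $G$ which have at most $K$ edges and cover $P$. Put $K_0=K2^{|F|}$.

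\begin{lem}\label{lem:bounded}
Both of the following hold.
\begin{enumerate}
\item If $T\subseteq F$ is tight, $|T|\le K$ and $e\in T$, then $\rho(T)\le\rho(\{e\})+o(1)\le1+o(1)$.
\item If $P$ is a $t$-subset of a bounded set $W$, then with probability $1-o(1)$ either $G(P)$ is empty, or it is tight, has at most $K_0$ edges and satisfies $V(G(P))\cap W=P$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose two distinct lifts of $T$ in $G$ share at least $t$ vertices. Their union is not a conflict, so it has $\delta<t$ by Lemma~\ref{lem:tight}. By \eqref{eq:count}, the expected number of such pairs is $O(N^{t-1})$. Apart from these pairs, distinct lifts of $T$ in $G$ contain distinct lifts of $e$. In the same way, distinct lifts of $e$ in $G$ contain distinct $t$-sets above a fixed $t$-subset of $e$, apart from $O(N^{t-1})$ pairs in expectation. This gives (1).

For (2), assume the event in \eqref{eq:clean} with $S=\emptyset$ and $b=K_0$. The tight sets in the definition of $G(P)$ are lifts by Lemma~\ref{lem:lift}. Any two have a tight union by Lemma~\ref{lem:chain}, so they are lifts of different subsets of $F$. Hence there are at most $2^{|F|}$ of them. If there are any, they form a chain from $P$, and Lemma~\ref{lem:chain} finishes the proof.
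\end{proof}

The next lemma says that the process behaves independently at different sites.

\begin{lem}\label{lem:product}
Let $S\subseteq F(N)$ be sparse, and let $(W_1,S_1),\ldots,(W_m,S_m)$ be distinct sites of $S$ which include all of its blocks, where $|S|$ and $m$ are bounded. For each $a$, let $E_a$ be either the event $S_a\subseteq G$, or the event $G(P_a)=S_a$ for some given $t$-set $P_a\subseteq W_a$. Then
$$\Pr(E_1\cap\dots\cap E_m)=\prod_{a=1}^m\Pr(E_a)+o(N^{-q|S|}).$$
\end{lem}
\begin{proof}
The event $E_a$ implies $S_a\subseteq R$. Summing over the labellings of $S$ by $[M]$, it suffices to fix one and show that
\begin{equation}\label{eq:conditional}
\Pr\Big(\bigcap_aE_a\ \Big|\ \text{labels of }S\Big)=\prod_a\Pr(E_a\mid\text{labels of }S_a)+o(1).
\end{equation}
Let $W=\bigcup_aW_a$ and $b=2K(M+1)$. Let $\mathcal A_a$ consist of the nonempty sparse sets $X\subseteq F(N)$ with at most $b$ edges, none inside $W$, such that $V(X)\cap W\subseteq W_a$ and $\delta(X/W)=0$. Let $\mathcal Z_a=\{X\in\mathcal A_a:X\subseteq R\}$. These families and their labels are unaffected by the conditioning.

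Conflicts are tight and have at most $2K$ edges. By induction on $i$, whether an edge $y$ lies in $G_i$ is therefore unchanged if we delete edges from $R$, provided that we retain every sequence of at most $i$ tight subsets of $R$, each of size at most $2K$, in which the first contains $y$ and consecutive ones share an edge. Consequently $E_a$ is unchanged provided that we retain every chain from $W_a$ consisting of at most $M+1$ such sets. By \eqref{eq:clean} and Lemma~\ref{lem:chain}, with probability $1-o(1)$ all these chains lie in $S_a\cup\bigcup\mathcal Z_a$. Thus, up to probability $o(1)$, the event $E_a$ agrees with the event $E'_a$ that it holds for the process run on $S_a\cup\bigcup\mathcal Z_a$ alone. The same argument, with the same $W$ and $E'_a$, applies when we condition only on the labels of $S_a$. So \eqref{eq:conditional} will follow if the joint law of the labelled families $\mathcal Z_a$ is within $o(1)$, in total variation, of the product of their laws.

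Suppose that $X\in\mathcal A_a$ and $X'\in\mathcal A_c$ share an edge, where $a\ne c$. Then $\delta((X\cap X')/W)\ge t-|W_a\cap W_c|\ge1$, so $\delta((X\cup X')/W)\le-1$ by submodularity. By \eqref{eq:count}, the expected number of such pairs in $R$ is $o(1)$. Given $R$, the labels are independent and uniform, so we may now ignore them.

Condition on $(\mathcal Z_c)_{c<a}$, and let $U$ be the set of edges in their members. Outside $U$ this conditions a product measure on a decreasing event. By Harris's inequality, $R\setminus U$ is then stochastically dominated by an unconditioned copy of $R$. Hence there is a coupling with a copy $R^*$ of $R$, independent of $(\mathcal Z_c)_{c<a}$, such that $R\setminus U\subseteq R^*$. Define $\mathcal Z_a^*$ from $R^*$. Each member of $\mathcal Z_a\setminus\mathcal Z_a^*$ meets $U$, so $\E|\mathcal Z_a\setminus\mathcal Z_a^*|=o(1)$. Since $\E|\mathcal Z_a|=\E|\mathcal Z_a^*|$, also $\E|\mathcal Z_a^*\setminus\mathcal Z_a|=o(1)$. Thus $\mathcal Z_a=\mathcal Z_a^*$ with probability $1-o(1)$, and induction on $a$ completes the proof.
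\end{proof}

We can now bound the probability that a new edge is acceptable.

\begin{lem}\label{lem:accept}
There is $\eta>0$, depending only on $F$, $K$ and $\varepsilon$, such that the following holds for $N$ large in terms of all parameters. If $e\in F$ has $\rho(\{e\})\le1-\varepsilon$ and $x$ is a fixed lift of $e$, then with probability at least $\eta$ no conflict in $G\cup\{x\}$ contains $x$.
\end{lem}
\begin{proof}
We explore $G$ around $x$, starting from $U_0=\{x\}$. After $h$ successful steps we have $t$-sets $P_1,\ldots,P_h$ and have revealed $Y_a=G(P_a)$ for $a\le h$. We write $W_a=P_a\cup V(Y_a)$ and $U_a=\{x\}\cup Y_1\cup\dots\cup Y_a$, and each $U_a$ will be tight.

A $t$-set is \emph{pending} if it lies in no $W_a$ but is covered by a tight set $T$ with $x\in T\subseteq U_h$ and $|T|\le K$. If there is no pending set, the exploration is \emph{complete}. Otherwise choose a pending set $P_{h+1}$ by a fixed rule. Let $T_{h+1}$ be the intersection of all tight subsets of $U_h$ which contain $x$ and cover $P_{h+1}$. By Lemma~\ref{lem:tight} it is tight and covers $P_{h+1}$, and it has at most $K$ edges. Reveal $Y_{h+1}=G(P_{h+1})$. The step \emph{succeeds} if
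\begin{itemize}
\item[(a)] $Y_{h+1}$ is empty, or is tight with at most $K_0$ edges and $V(Y_{h+1})\cap V(U_h)=P_{h+1}$, and
\item[(b)] in case $T_{h+1}$ is a lift, no lift of $\phi(T_{h+1})$ inside $Y_{h+1}$ covers $P_{h+1}$.
\end{itemize}
After a success, $U_{h+1}$ is tight by Lemma~\ref{lem:tight}. After a failure we stop. A \emph{history} is a sequence $H=(Y_1,\ldots,Y_h)$ of successful outcomes. We identify it with the event that $G(P_a)=Y_a$ for all $a\le h$.

\begin{claim}\label{cl:structure}
Every history has the following properties, where $T$ is any tight set with $x\in T\subseteq U_h$.
\begin{enumerate}
\item If $T$ meets $Y_a$, then $T\cap Y_a$ is tight and covers $P_a$, while $T\cap U_{a-1}$ is tight and contains $T_a$.
\item If $Q\subseteq V(T)\cap W_a$ and $|Q|\ge t$, then $T_a\subseteq T$. Moreover, either $Q=P_a$, or $T\cap Y_a$ is tight and covers $Q\cup P_a$.
\item The pairs $(W_a,Y_a)$ are distinct sites of $U_h\setminus\{x\}$ and include all its blocks.
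\item $h\le h_0$, where $h_0$ depends only on $F$ and $K$.
\end{enumerate}
\end{claim}
\begin{proof}
By (a), the set $Y_a$ is free over $V(U_{a-1})$, and any nonempty $Y\subseteq Y_a$ with $\delta(Y/V(U_{a-1}))=0$ is tight and covers $P_a$. Each $T\cap U_a$ is tight by Lemma~\ref{lem:tight}. Applying Lemma~\ref{lem:free} to $T\cap U_a\subseteq U_{a-1}\cup Y_a$ gives (1).

For (2), suppose first that $Q=P_a$. Then $T\cap U_{a-1}$ covers $P_a$ by Lemma~\ref{lem:tight}, so it contains $T_a$. If $Q\ne P_a$, then $Y_a\ne\emptyset$ and $T\cup Y_a$ is tight. Applying (1) to $T\cup Y_a$ gives $T_a\subseteq T$. So $T$ and $Y_a$ both cover $Q\cup P_a$, which has more than $t$ vertices, and Lemma~\ref{lem:tight} gives (2).

For (3), use induction on $a$. By Lemma~\ref{lem:free}, a tight subset of $U_a\setminus\{x\}$ meeting both $Y_a$ and $U_{a-1}$ would put $P_a$ inside a block of $U_{a-1}\setminus\{x\}$. This is impossible as $P_a$ was pending. So the blocks are the nonempty sets $Y_a$. Also $P_a$ lies in no earlier $W_c$, and in no later one because $W_c\cap V(U_{c-1})=P_c\ne P_a$.

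By (1), the set $P_a$ lies in the union of $x$ and those $W_c$ for which $|T_c|<|T_a|$. The sets $P_a$ are distinct and $|W_c|\le rK_0$. Induction on $j\le K$ therefore bounds the number of $a$ with $|T_a|\le j$, which proves (4).
\end{proof}

\begin{claim}\label{cl:complete}
The exploration reaches a complete history with probability at least $\varepsilon^{h_0}-o(1)$.
\end{claim}
\begin{proof}
Fix an incomplete history $H$ of length $h$ with $s=\sum_a|Y_a|$. It determines $P=P_{h+1}$ and $T=T_{h+1}$. First consider $G(P)$ without conditioning on $H$. By Lemma~\ref{lem:bounded}, it satisfies (a) with probability $1-o(1)$. If $T$ is a lift, then by symmetry the expected number of lifts of $\phi(T)$ in $G$ covering $P$ is $\rho(\phi(T))$. As $e\in\phi(T)$, this is at most $1-\varepsilon+o(1)$. So $G(P)$ satisfies (a) and (b) with probability at least $\varepsilon-o(1)$.

For each $Y$ satisfying (a) and (b), Claim~\ref{cl:structure}(3) and Lemma~\ref{lem:product} give
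$$\Pr(H\text{ and }G(P)=Y)=\Pr(H)\Pr(G(P)=Y)+o(N^{-q(s+|Y|)}).$$
By \eqref{eq:count} with $W=x$, there are $O(N^{qj})$ histories with $j$ edges in total. Hence the errors sum to $o(1)$ over all $H$ and $Y$. If $p_h$ is the probability of no failure in the first $h$ steps, it follows that $p_{h+1}\ge\varepsilon p_h-o(1)$. Now use Claim~\ref{cl:structure}(4).
\end{proof}

Fix a complete history $H$, and write $U=U_h$, $W=V(U)$ and $S=U\setminus\{x\}$. Let $\mathcal X$ be the family of sparse sets $X\subseteq F(N)$ with at most $K$ edges such that
\begin{itemize}
\item $\delta(X/W)=0$, and $\delta(X'/W)>0$ for all nonempty proper subsets $X'$ of $X$, and
\item the \emph{base} $V(X)\cap W$ has more than $t$ vertices and lies in no $W_a$.
\end{itemize}
Let $Z$ count the members of $\mathcal X$ contained in $G$.

\begin{claim}\label{cl:poisson}
There is $\mu_0=\mu_0(F,K)$ such that $\Pr(H\text{ and }Z=0)\ge\frac12\exp(-\mu_0)\Pr(H)-o(N^{-q|S|})$.
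\end{claim}
\begin{proof}
For $X\in\mathcal X$, let $w(X)$ be the product of $\Pr(B\subseteq G)$ over the blocks $B$ of $X$. Put $\mu=\sum_{X\in\mathcal X}w(X)$. By Lemma~\ref{lem:lift}, $\Pr(B\subseteq G)=0$ unless $B$ is a lift. If it is a lift, then by symmetry this probability is $\rho(\phi(B))N^{-q|B|}$, which is at most $2N^{-q|B|}$ by Lemma~\ref{lem:bounded}. Since $|W|$ is bounded in terms of $F$ and $K$, \eqref{eq:count} gives $\mu\le\mu_0(F,K)$.

Fix $m$, and consider distinct $X_1,\ldots,X_m\in\mathcal X$. Suppose that two of them, say $X_1$ and $X_2$, share a vertex outside $W$. Then $\delta((X_1\cup X_2)/W)<0$. This is immediate if they are edge-disjoint, and otherwise it follows from submodularity, since $X_1\cap X_2$ is a proper subset of one of them. Again by submodularity, adding the other $X_j$ cannot increase $\delta(\cdot/W)$. By \eqref{eq:count}, the sum of $\Pr(S\cup X_1\cup\dots\cup X_m\subseteq R)$ over these tuples is $o(N^{-q|S|})$.

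Suppose instead that the $X_j$ are vertex-disjoint outside $W$. No $X_j$ is tight, since $\delta(X_j)$ is the size of its base. Each block of $X_j$ is therefore a proper subset, and so has fewer than $t$ vertices in $W$. Add $X_1,\ldots,X_m$ to $S$ one at a time. By Lemma~\ref{lem:free} the union stays sparse, and a tight set meeting both $X_j$ and the earlier edges would contain all of $X_j$ and put its base inside an earlier block. This is impossible. So the blocks of the union are those of $S$ and of the $X_j$, and each $(W_a,Y_a)$ is still a site. Lemma~\ref{lem:product} gives
$$\Pr(H\text{ and }X_1\cup\dots\cup X_m\subseteq G)=\Pr(H)\prod_jw(X_j)+o\big(N^{-q(|S|+\sum_j|X_j|)}\big).$$
In the expansion of $\mu^m$, the tuples with a repeated vertex outside $W$ contribute $O(1/N)$. Altogether,
$$\E\Big[\mathbf 1_H\binom Zm\Big]=\Pr(H)\frac{\mu^m}{m!}+o(N^{-q|S|}).$$
For odd $m_0$ we have $\mathbf 1_{Z=0}\ge\sum_{m=0}^{m_0}(-1)^m\binom Zm$. Taking $m_0$ large in terms of $\mu_0$ proves the claim.
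\end{proof}

\begin{claim}\label{cl:safe}
Suppose that $H$ occurs, that $Z=0$, and that every set of at most $h_0K_0+K$ edges of $R$ is free over the vertex set $x$. Then no conflict in $G\cup\{x\}$ contains $x$.
\end{claim}
\begin{proof}
We first show that every tight set $T^*$ with $x\in T^*\subseteq G\cup\{x\}$ and $|T^*|\le K$ lies in $U$. Lemma~\ref{lem:chain}, applied to the site $(x,\{x\})$ of $\{x\}$, shows that $U\cup T^*$ is tight. So $T=T^*\cap U$ is tight with vertex set $V(T^*)\cap W$. It follows that $T^*\setminus T$ is free over $W$ and $\delta((T^*\setminus T)/W)=0$.

Suppose that $T\ne T^*$, and choose a minimal nonempty $X\subseteq T^*\setminus T$ with $\delta(X/W)=0$. The set $Q=V(X)\cap W$ is covered by $T$ and has $\delta(X)\ge t$ vertices. It lies in some $W_a$, as otherwise either $Q$ is pending or $X\in\mathcal X$. If $Q=P_a$, then $X$ is tight and covers $P_a$. If not, then $(T\cap Y_a)\cup X$ is tight and covers $P_a$, by Claim~\ref{cl:structure}(2). In both cases the tight set lies in $G$ and has at most $K$ edges. Hence $X\subseteq G(P_a)\subseteq U$, a contradiction.

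Thus $T^*\subseteq U$. If $|T^*|\ge2$, then Claim~\ref{cl:structure}(1), applied to the last $Y_a$ that $T^*$ meets, splits $T^*$ into two tight sets. This excludes conflicts of the first kind.

Now let $T\cup T'\subseteq G\cup\{x\}$ be a conflict of the second kind, where $T$ and $T'$ are the two lifts and $x\in T$. By the above, $T\subseteq U$. Let $\psi:V(T)\to V(T')$ be the bijection with $\phi\circ\psi=\phi$. It fixes the common vertices of $T$ and $T'$, and there are at least $t$ of these since $T\cup T'$ is tight. We use the following observation.
\begin{itemize}
\item[($*$)] If $Y\subseteq T\setminus\{x\}$ is tight and $\psi$ fixes $t$ of its vertices, then $\psi$ fixes all of its vertices.
\end{itemize}
Indeed, $\psi(Y)$ contains no lift of $e$, so $Y\cup\psi(Y)\subseteq G$. This union is tight by Lemma~\ref{lem:tight} and is not a conflict, so $\psi(Y)=Y$.

If $x\in T'$, then ($*$) and Claim~\ref{cl:structure}(1) show by induction on $a$ that $\psi$ fixes $V(T\cap U_a)$. This contradicts $T\ne T'$. So $T'\subseteq G$. Let $Q$ be a $t$-set of common vertices. As it is not pending, it lies in some $W_a$. By Claim~\ref{cl:structure}(2) and ($*$), we have $T_a\subseteq T$ and $\psi$ fixes $P_a$. Then $\psi(T_a)$ is a lift of $\phi(T_a)$ in $G$ covering $P_a$. It lies in $G(P_a)=Y_a$, contrary to (b).
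\end{proof}

Sum Claim~\ref{cl:poisson} over all complete histories. As in Claim~\ref{cl:complete}, the errors add up to $o(1)$. By Claims~\ref{cl:complete} and~\ref{cl:safe} and by \eqref{eq:clean}, the lemma holds with $\eta=\frac14\varepsilon^{h_0}\exp(-\mu_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}]
Take $\eta$ from Lemma~\ref{lem:accept} and let $\tau=2/\eta$. Condition on a given edge $x$ having label $i+1$. A conflict $Y\ni x$ has $\delta((Y\setminus\{x\})/x)=0$. By \eqref{eq:count}, the expected number of conflicts in $R$ containing $x$ and another edge labelled $i+1$ is at most $C_0\gamma$, where $C_0=C_0(F,K,\tau)$. Choose $M$ so that $C_0\gamma\le\eta/4$.

Fix $e\in F$, and let $\rho_iN^t$ be the expected number of its lifts in $G_i$. Suppose that $i<M$ and $\rho_i\le1-\varepsilon$. For the law of $G_i$, conditioning on a lift $x$ of $e$ having label $i+1$ is the same as conditioning on $x\notin R_1\cup\dots\cup R_i$, an event of probability $1-o(1)$. So by Lemma~\ref{lem:accept}, $x$ is accepted with conditional probability at least $\eta-\eta/4-o(1)\ge\eta/2$. Summing over the $N^r$ lifts gives $\rho_{i+1}\ge\rho_i+\gamma\eta/2$. The sequence $\rho_i$ is nondecreasing, so $\rho_M\le1-\varepsilon$ would force $\rho_M\ge\tau\eta/2=1$. Hence $\rho_M>1-\varepsilon$ for every $e$, and $G_M$ is as required.
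\end{proof}

To deduce Theorem~\ref{thm:main}, we delete the edges of all sets violating its first conclusion.

\begin{lem}\label{lem:delete}
For every $\varepsilon>0$ there is $\beta>0$ such that, for each fixed $C$, the expected number of edges of $G^{(r)}(n,Cn^{-q})$ lying in a set that violates Theorem~\ref{thm:main}(1) is $o(n^t)$.
\end{lem}
\begin{proof}
Let $\theta=(t-1+\varepsilon/2)/(t-1+\varepsilon)$, and choose $\beta<1-\theta$ with $(t-1+\varepsilon)\beta\le1/2$. A violating set of $\ell\le n^\beta$ edges spans at most $v=q\ell+t-d$ vertices, where $d=\lfloor(t-1+\varepsilon)\ell\log\ell/\log n\rfloor+1$. Note that $\ell/2\le v\le r\ell$. For suitable constants $C_1$ and $C_2$, the expected number of such sets is at most
$$\Big(\frac{3n}v\Big)^v\Big(\frac{3v^r}\ell\cdot Cn^{-q}\Big)^\ell\le\Big(\frac n\ell\Big)^{t-d}(C_1\ell^{t-1})^\ell\le n^{t-(1-\beta)d}\cdot C_22^{-\ell}\ell^{(t-1+\varepsilon/2)\ell}\le C_22^{-\ell}n^{t-(1-\beta-\theta)d}.$$
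As $d\ge1$, multiplying by $\ell$ and summing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K\ge k$. Call an $r$-graph \emph{$K$-good} if it is $k$-free and all its sets of at most $K$ edges are sparse. Let $F$ be nonempty and $K$-good with $v$ vertices, and let $\varepsilon'>0$ be small. Take $\tau$ from Theorem~\ref{thm:unfold} for $F$, $K$ and $\varepsilon'$, and put $N=\lfloor n/v\rfloor$ and $C=\tau(2v)^q$. Place $F(N)$ on $[n]$ and couple $R$ to be a subgraph of $G^{(r)}(n,Cn^{-q})$.

Take a largest subset of $R$ with no conflict, and delete the edges counted in Lemma~\ref{lem:delete}. The resulting hypergraph $G$ satisfies (1), and
$$\E|G|\ge\big((1-\varepsilon')|F|/v^t-o(1)\big)n^t.$$
By (1), all subsets of $G$ up to any fixed size are sparse once $n$ is large. So each $\ell$-configuration of $G$ with $\ell\le K$ is tight. It is not prime, which gives (2), and it is a lift by Lemma~\ref{lem:lift}. Since $F$ is $k$-free, so is $G$.

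We use this construction twice. By Corollary~\ref{cor:known}, there are $k$-good hypergraphs $F$ for which $|F|/v^t$ exceeds any given number below $\pi(r,t,k)$. Applying the construction with $k$ in place of $K$ gives $K$-good hypergraphs with the same property. Apply it again to one of these. We obtain $C$ such that the largest $k$-free subgraph of $G^{(r)}(n,Cn^{-q})$ satisfying (1) and (2) has expected size at least $(\pi(r,t,k)-\varepsilon/2)n^t$ for large $n$.

These properties pass to subgraphs, so changing one edge of the host changes that size by at most one. By the Efron--Stein inequality its variance is at most $\binom nrCn^{-q}=O(n^t)$. Chebyshev's inequality proves the theorem for $p=Cn^{-q}$, and larger $p$ follow by monotonicity.
\end{proof}

Theorem~\ref{thm:upper} rests on a lemma about graphs.

\begin{lem}\label{lem:graph}
Let $h$ and $m\le n$ be positive integers, and let $D\ge\max\{8n^{1/h},4m/h\}$. Every loopless multigraph with $n$ vertices and at least $2Dn$ edges has $m$ edges spanning at most $m-\frac m{h+1}+4$ vertices.
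\end{lem}
\begin{proof}
In a multigraph of minimum degree at least $2$, an edge set can be enlarged to any available size while its number of vertices minus edges grows by at most one. To see this, add an edge touching the current vertex set whenever possible. The difference grows only when a new component is started, and this is made up by the time that component is exhausted.

Pass to a subgraph with minimum degree at least $D$ and at least $Dn\ge m$ edges. Let $d=\lfloor m/(h+1)\rfloor-1$. If $d\le0$, enlarge the empty set. Otherwise let $B_i$ be the ball of radius $i$ about a vertex $z$, and choose $i<h$ with $|B_{i+1}|\le n^{1/h}|B_i|$. Then $B_{i+1}$ spans at least $D|B_i|/2\ge2|B_{i+1}|+d$ edges. Remove the edges of a breadth-first tree of $B_{i+1}$, and then repeatedly remove vertices of degree at most one. At least $d$ edges remain, so by the first paragraph some $d$ of them span at most $d+1$ vertices. Adding the tree paths from these vertices to $z$ gives at most $d+(d+1)h\le m$ edges, with $d-1$ more edges than vertices. Enlarged to $m$ edges, this set spans at most $m-d+2$ vertices.
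\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\varepsilon<1$ and, by increasing $C$, that $\ell$ is large. Keep only $t+1$ vertices of each edge, allowing multiple edges. It suffices to find $\ell$ edges spanning at most $\ell+C-(t-1-\varepsilon)\ell\log\ell/\log n$ vertices in the resulting multi-hypergraph. Put $a=\lfloor\varepsilon\ell/(4t^2)\rfloor$ and $s=\lceil36/\varepsilon\rceil$, and let $\beta$ be small. We will split edges into a pair, called the \emph{link}, and a $(t-1)$-set, called the \emph{stem}.

We greedily build vertex-disjoint trees with $a$ vertices each, whose edges are links of distinct hyperedges. Suppose that at least $\varepsilon n^t/3$ unused hyperedges have two vertices outside the trees built so far. In each, choose such a pair as the link. Some $s$ stems account for at least $s\varepsilon n/3\ge12n$ of these hyperedges. If the multigraph of their links has a component with at least $a$ vertices, take the next tree from it. If not, pass to a subgraph with minimum degree at least $6$ and at least $6n$ edges, and take $\ell$ of its edges component by component. They span at most $\ell/3+a\le\ell/2$ vertices. The corresponding hyperedges span at most $\ell/2+ts$ vertices, which proves the theorem as $\beta$ is small.

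So we may assume that the construction runs until its hypothesis fails. It uses at most $n$ hyperedges. Hence at least $\varepsilon n^t/2$ unused hyperedges have at most one vertex outside the trees. In each of them, choose a stem consisting of tree vertices. There are at most $n/a$ trees, so some collection of at most $t-1$ trees contains the stems of at least $\varepsilon a^{t-1}n/2$ of these hyperedges. Let $\Gamma$ be the multigraph of their links, and let $S$ be the set of hyperedges used by the trees in this collection. Each tree uses at most $s$ stems, so
$$|S|\le\frac{\varepsilon\ell}{4t}\qquad\text{and}\qquad|V(S)|\le|S|+t^2s.$$

Apply Lemma~\ref{lem:graph} to $\Gamma$ with
$$D=\frac{\varepsilon a^{t-1}}4,\qquad m=\ell-|S|,\qquad h=\Big\lceil\frac{\log n}{(t-1-\varepsilon/4)\log\ell}\Big\rceil.$$
Here $8n^{1/h}\le8\ell^{t-1-\varepsilon/4}\le D$ since $\ell$ is large, and $4m/h\le4t\beta\ell\le D$ since $\beta$ is small. The $m$ hyperedges obtained have their stems in $V(S)$. Together with $S$ they form $\ell$ hyperedges on at most $\ell+t^2s+4-m/(h+1)$ vertices. Finally,
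$$\frac m{h+1}\ge\frac{(1-\varepsilon/(4t))(t-1-\varepsilon/4)}{1+2t\beta}\cdot\frac{\ell\log\ell}{\log n}\ge(t-1-\varepsilon)\frac{\ell\log\ell}{\log n},$$
which completes the proof.
\end{proof}

It remains to verify Corollary~\ref{cor:known}. The construction is that of Chao, Huang and Liu~\cite{CHL}. We follow the presentation for triples in~\cite[Lemma 3.2]{CWZ}.

\begin{proof}[Proof of Corollary~\ref{cor:known}]
For $r=3$ this is Theorem~\ref{thm:DP}. For $r\ge4$, since $g\le f$, we need only lower bounds matching Theorem~\ref{thm:CHL}. If $k$ is even, apply Theorem~\ref{thm:packing} to a single edge.

Let $k$ be odd. Call $(F,J)$ \emph{$m$-suitable} if all sets of at most $k$ edges of $F$ are sparse, all tight subsets with between $2$ and $k$ edges have even size, and $J\subseteq\binom{V(F)}t$ contains every $t$-set covered by a tight subset with at most $m$ edges. Two edges sharing exactly $t$ vertices, with the $t$-subsets of these edges as $J$, form a $1$-suitable pair with $|F|/|J|=2/(2\binom rt-1)$. By Theorem~\ref{thm:packing}, it suffices to turn an $m$-suitable pair with $m<k$ into an $(m+1)$-suitable pair $(F',J')$ with $|F'|/|J'|\ge|F|/(|J|+\varepsilon)$, for any given $\varepsilon>0$.

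Let $s=|V(F)|$, $b=\binom st-|J|$ and $\theta=1/(2k)$. In $F(N)$, a \emph{copy} is a lift of $F$, and a \emph{gap} is a $t$-set projecting onto a $t$-set outside $J$. Mark each gap independently with probability $\xi$. Then select each copy whose $b$ gaps are all marked, independently with probability $\xi^{1-\theta-b}N^{t-s}$. In expectation there are $b\xi N^t$ marked gaps and $\xi^{1-\theta}N^t$ selected copies.

The \emph{overlap} of a family of $j$ copies is $js$ minus the number of vertices they span. Its number of \emph{repeats} is $jb$ minus the number of distinct gaps of its members. For $2\le j\le k$, call the family \emph{bad} if its overlap exceeds $(j-1)t$, or if its overlap equals $(j-1)t$ and it has at most $j-2$ repeats. The expected number of bad families of selected copies is $O_\xi(N^{t-1})+O(\xi^{2-k\theta}N^t)$, and $2-k\theta=3/2$. Take $\xi$ small and then $N$ large, and delete a copy from each bad family. In some outcome, the number of remaining copies exceeds $1/\varepsilon$ times the number of marked gaps. Let $F'$ be their union, and let $J'$ consist of the $t$-sets covered by one of them. Two remaining copies share at most $t$ vertices and so no edge. Hence $|F'|/|J'|\ge|F|/(|J|+\varepsilon)$.

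Suitability is clear for sets inside one copy. Let $S\subseteq F'$ have at most $k$ edges and meet $j\ge2$ copies, in $S_1,\ldots,S_j$. Then $\delta(S)\ge\sum_i\delta(S_i)-(j-1)t\ge t$. Suppose that equality holds. Then each $S_i$ is tight, the overlap is $(j-1)t$, and $S_i$ covers every vertex which its copy shares with another of the $j$ copies. Join two of these copies if they share a gap. List each component so that every copy but the first is joined to an earlier one. Since no initial segment is bad, each such copy meets the earlier ones in exactly $t$ vertices, and so adds exactly one repeat. There are at least $j-1$ repeats, so there is only one component. Thus each $S_i$ covers a gap, and hence has more than $m$ edges and even size. So $|S|$ is even and exceeds $m+1$, as required.
\end{proof}

\section{Concluding Remarks}

First, Theorem~\ref{thm:main} shows that the number of $k$-free $r$-graphs on $[n]$ is
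$$\exp\big(((r-t)\pi(r,t,k)+o(1))\,n^t\log n\big).$$
Indeed, if $A$ of them have exactly $m=\lceil(\pi(r,t,k)-\varepsilon)n^t\rceil$ edges, then a union bound gives $A(Cn^{t-r})^m\ge1/2$ for large $n$. The upper bound follows by counting all $r$-graphs with at most $(\pi(r,t,k)+o(1))n^t$ edges.

Second, Theorem~\ref{thm:upper} restricts any version of Theorem~\ref{thm:DP} in which $k$ itself grows. It gives $f^{(3)}(n;k+2,k)=o(n^2)$ whenever $k=n^{o(1)}$ and $k\log\log n/\log n\to\infty$, although the limit is at least $1/6$ for each fixed $k$.

Finally, the additive constants $t$ and $C$ in Theorems~\ref{thm:main} and~\ref{thm:upper} do not match. For this reason the largest admissible $L$ in Theorem~\ref{thm:triples} is determined only up to a constant factor. We do not know whether the equality there already fails at $L=(1+\varepsilon)\log n/\log\log n$.

\end{document}
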